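\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage, mathtools, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calU}{\mathcal U}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
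\DeclareMathOperator{\divi}{div}

\title[Degree one del Pezzo surfaces via conics]{A smooth compactification of the moduli space of degree one del Pezzo surfaces via Weierstrass equations on conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

By a del Pezzo surface of degree one we mean a complex projective surface $X$ with at worst rational double points such that $-K_X$ is ample and $K_X^2=1$. The main theorem of Ascher and Bejleri \cite[Theorem 1.1]{AB18} provides a compact moduli stack for these surfaces, in which they break into two pieces at the boundary. The purpose of this paper is to prove that theorem by elementary means.

Such a surface is a sextic $y^2=x^3+A(s,t)x+B(s,t)$ in $\bP(1,1,2,3)$, and $(s:t)$ is its anticanonical pencil. Our approach is to keep this equation and to let only the base of the pencil degenerate. We adjoin a variable $w$ of degree two and consider
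\begin{equation}\label{eq:main}
st=\tau w,\qquad y^2=x^3+A(s,t,w)\,x+B(s,t,w)\qquad\text{in }\bP(1,1,2,2,3).
\end{equation}
For $\tau\neq0$ this is the sextic again, and for $\tau=0$ it has two components. These equations turn out to contain all the limits we need.

\begin{theorem}[see Sec. \ref{sec:moduli}]\label{thm:main}
There is a smooth, proper, irreducible Deligne-Mumford stack $\calR$ of dimension $8$ which parametrizes anticanonically polarized broken del Pezzo surfaces of degree one and satisfies the following.
\begin{itemize}
\item The interior $\calU\subset\calR$ parametrizes degree one del Pezzo surfaces with at worst rational double points, namely all those whose singularities are of type $\mathrm A$.
\item The boundary $\calR\setminus\calU$ is a single smooth irreducible divisor. Its surfaces are semi-log canonical and $2$-Gorenstein, have ample anticanonical divisor, and have exactly two irreducible components.
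\item All components of all surfaces in $\calR$ are normal. Thus the locus $\calR^\circ$ of surfaces with normal components is the whole of $\calR$, and it is smooth.
\end{itemize}
\end{theorem}

The interior is the same as in \cite{AB18} (see also \cite[Section 2]{AB21}). As there, a broken surface is a union of elliptic surfaces whose section has been contracted to a point $p$, and $p$ is part of the data (see Remark \ref{rmk:pseudo}). Theorem \ref{thm:main} contains the three properties asserted in \cite[Theorem 1.1]{AB18}, and adds smoothness of the entire stack.

\subsection{Connection to stable pair compactifications}
In \cite{AB18} the stack is taken to be the stable pair compactification $\calR(a)$, $a=1/12+\epsilon$, of the space of pairs $(X,aD)$, where $D$ is the sum of the twelve singular anticanonical curves. Our $\calR$ is not isomorphic to $\calR(a)$, although the two agree away from a locus of codimension two in $\calR$. Some change is unavoidable, because \emph{the second property is false for $\calR(a)$}: its boundary has a further divisor, whose surfaces are irreducible. The next theorem proves this, together with all the remaining assertions of \cite[Theorem 1.1]{AB18} for $\calR(a)$ itself.

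Let $\calZ\subset\calR$ be the locus where $\tau=0$ and the discriminant $\Delta=4A^3+27B^2$ vanishes at $s=t=0$. For $\tau=0,1$ put
\[
X^\infty_\tau=\{st=\tau w,\ y^2=x^2(x+w)\}\subset\bP(1,1,2,2,3).
\]

\begin{theorem}[see Sec. \ref{sec:ksba}]\label{thm:ksba}
Let $1/12<a\le1/10$ be rational.
\begin{enumerate}
\item The locus $\calR^\circ(a)\subset\calR(a)$ of pairs whose components are all normal is open and isomorphic to $\calR\setminus\calZ$. In particular it is smooth, the normal surfaces in $\calR(a)$ form the stack $\calU$, and $\calR^\circ(a)\setminus\calU$ is an irreducible divisor.
\item Every other pair in $\calR(a)$ has underlying surface $X^\infty_0$ or $X^\infty_1$. Hence all surfaces in $\calR(a)$ are semi-log canonical and $2$-Gorenstein, with ample anticanonical divisor and at most two components.
\item The boundary of $\calR(a)$ contains a second divisor, whose general point is a pair on the irreducible surface $X^\infty_1$.
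\end{enumerate}
\end{theorem}

\subsection{Further discussion}
The argument of \cite{AB18} starts from twisted stable maps, follows the flips and contractions which occur as $a$ decreases from $1$, and obtains smoothness from the obstruction theory of $\bQ$-Gorenstein deformations. We need none of these, and Theorem \ref{thm:main} uses no existence theorem for moduli of stable pairs or maps. Smoothness holds because the coefficients in \eqref{eq:main} vary freely (Section \ref{sec:data}). The singularities are read off from three charts (Section \ref{sec:surfaces}). Properness comes from a rescaling of $s$, $t$ and $w$ (Section \ref{sec:moduli}). Section \ref{sec:ksba} is needed only for Theorem \ref{thm:ksba}.

\subsection{Related work}
Ascher and Bejleri later showed that their reducible surfaces are double covers of a union of two planes \cite{AB21}; the equations \eqref{eq:main} are the form this description takes in the anticanonical ring. Inchiostro and Zhao \cite{IZ25} simplified stable reduction for elliptic surfaces with a section, replacing the explicit flips by quasimaps and a minimal model program on the base.

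For $\tau\ne0$ our stability condition is Miranda's \cite{Mir81}. Its extension to $\tau=0$ is modelled on Hassett's weighted curves \cite{Has03}, on $\epsilon$-stable quasimaps \cite{CKM14, CCK15} with target the weighted projective stack $\mathcal P(4,6)$, and on Kirwan's blowup \cite{Kir85}, whose study in this setting was proposed in \cite{AB18}. Choosing an equation over a valuation ring by optimizing a determinant is an idea of Tate and Koll\'ar \cite{Kol97}, developed for degree one del Pezzo fibrations in \cite{AFK19}. The divisor in Theorem \ref{thm:ksba}(3) is the counterpart of the divisor $\mathrm I^*_{4,4}$ of Heckman and Looijenga \cite{HL02}, which also appears in the wall crossing of Hattori and Maeda \cite{HM26}.

\section{Weierstrass data on conics}\label{sec:data}

All schemes are over $\bC$. The variables $s,t,w,x,y$ have degrees $1,1,2,2,3$.

\begin{definition}
A \textbf{conic algebra} over a scheme $T$ is a quasi-coherent graded $\calO_T$-algebra $S$ which is \'etale locally $\calO_T[s,t,w]/(f)$, where $f$ has degree two and is not a square in any geometric fiber. A \textbf{Weierstrass datum} is a triple $(S,A,B)$ with $A$ a section of $S_4$ and $B$ a section of $S_6$. Its \textbf{discriminant} is $\Delta=4A^3+27B^2$.
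\end{definition}

Write $f=q(s,t)-\tau w$. Near each point of $T$, either $\tau$ is a unit and we may change $w$, or $q$ is nondegenerate and we may factor it. So \'etale locally, and over any strictly henselian ring, we can assume $f=st-\tau w$. The monomials not divisible by $st$ are then a basis of $S$. Thus $S_n$ has rank $n+1$, and each $F\in S_{2d}$ is uniquely
\begin{equation}\label{eq:expand}
F=F_0w^d+\sum_{i=1}^d\bigl(F_i\,s^{2i}+F_{-i}\,t^{2i}\bigr)w^{d-i}.
\end{equation}

Over an algebraically closed field, $C=\Proj S$ is a plane conic with coordinates $s^2,t^2,w$. It is $\bP^1$ if $\tau\neq0$. If $\tau=0$ it is a pair of lines with a node at $s=t=0$, where $F$ vanishes if and only if $F_0=0$. In both cases the smooth locus is covered by the affine lines $s=1$ and $t=1$, each with coordinate $w$.

\begin{definition}
A point of $C$ is \textbf{bad} if it is a smooth point at which $\ord A\ge2$ and $\ord B\ge3$, or a node at which $A$ and $B$ both vanish. A Weierstrass datum is \textbf{stable} if no geometric fiber has a bad point. We write $\calR$ for the stack of stable Weierstrass data, and $\calU\subset\calR$ for the open substack where $C$ is smooth.
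\end{definition}

Substituting $s=1$ and $t=\tau w$ in \eqref{eq:expand}, we see that
\begin{equation}\label{eq:bad}
\text{the point $w=0$ of the line $s=1$ is bad}\iff A_i=B_i=0\text{ for all }i>0.
\end{equation}
Note also that the discriminant of a stable datum does not vanish identically on any component of $C$. Otherwise unique factorization gives $A=-3h^2$ and $B=2h^3$ on that component, with $h$ of degree two, and any zero of $h$ is bad.

\begin{prop}\label{prop:stack}
The stack $\calR$ is algebraic, smooth, irreducible and of finite type, with affine diagonal. It has dimension $8$, and $\calR\setminus\calU$ is a smooth irreducible divisor.
\end{prop}

\begin{proof}
Weierstrass data satisfy \'etale descent. A conic algebra is generated by $S_1$ and $S_2$ with relations in degree two. Hence the isomorphisms between two data form a closed subscheme of $\Isom(S_1,S_1')\times\Isom(S_2,S_2')$, and the diagonal is affine.

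The non-squares $f$, taken up to scaling, form an open subset of $\bP^3$. The triples $(f,A,B)$ form a vector bundle of rank $5+7$ over it. In the conic bundle over this space, the set of bad points is closed in the relative smooth locus, lies in $\{A=B=0\}$, and contains every node in $\{A=B=0\}$. It is therefore closed, and the stable triples form an open subset $H$. This is a smooth variety of dimension $15$.

Let $(S,A,B)$ be a stable datum over $T$. If $(s,t,w)\in S_1\oplus S_1\oplus S_2$ generates $S$, then the relations of degree two form a line subbundle $\langle f\rangle$. Comparing ranks gives $S=\calO_T[s,t,w]/(f)$, and $f$ is nowhere a square since the fibers of $S$ are reduced. So $T\times_\calR H$ is the scheme of generating triples, which is open in a vector bundle of rank $7$ and surjects onto $T$. Thus $H\to\calR$ is a smooth cover of relative dimension $7$.

The preimage of $\calR\setminus\calU$ is defined by the vanishing of the coefficient of $w$ in $f$. It is an open subset of a vector bundle over a plane, and it contains $(st,\,0,\,s^6+t^6+w^3)$. So it is a smooth irreducible divisor.
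\end{proof}

\section{Broken del Pezzo surfaces}\label{sec:surfaces}

To a Weierstrass datum over $T$, stable or not, we attach the flat projective family
\[
X=\Proj R,\qquad R=S[x,y]/(y^2-x^3-Ax-B),
\]
and the section $p=\{s=t=w=0\}$. Each geometric fiber is covered by the following charts.
\begin{itemize}
\item[(a)] The chart $s=1$ is the surface $y^2=x^3+Ax+B$ in $\bA^3$, with coordinates $w,x,y$. The chart $t=1$ is similar.
\item[(b)] Near $p$ we may set $y/x=1$ and solve for $x$ near $1$. Thus $(s,t,w)$ is an \'etale map from a neighborhood of $p$ to $\{st=\tau w\}\subset\bA^3$.
\item[(c)] If $\tau=0$, the chart $w\neq0$ is $Y/\mu_2$, where $Y=\{st=0,\ y^2=x^3+Ax+B\}\subset\bA^4$ is obtained by setting $w=1$, and $\mu_2$ changes the signs of $s,t,y$. There are one, two or three fixed points, given by $s=t=y=0$.
\end{itemize}

Let $X^\circ\subset X$ be the complement of these fixed points. The preimage of $X^\circ$ in the complete intersection $\Spec R$ is a $\bG_m$-torsor whose complement has codimension at least two in each fiber. Locally on $T$, adjunction and the Cohen-Macaulay property therefore give
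\begin{equation}\label{eq:ring}
\omega_{X^\circ/T}\cong\calO(2+6-9)=\calO(-1),\qquad R\cong\bigoplus_{m\ge0}H^0\bigl(X^\circ,\omega_{X^\circ/T}^{-m}\bigr).
\end{equation}
The second formula is unaffected by removing from $X^\circ$ a closed set which is finite in each fiber. The sheaf $\calO(2)$ is invertible and ample, generated by $s^2,t^2,w,x$. So $-2K_{X/T}$ is Cartier and relatively ample, and every fiber has $K_X^2=(2\cdot6)/(2\cdot2\cdot3)=1$.

The next lemma says that $\calR$ is a moduli stack of pointed surfaces, with universal family $(X,p)$.

\begin{lemma}\label{lem:faithful}
Every isomorphism $(X',p')\to(X,p)$ over $T$ is induced by a unique isomorphism of Weierstrass data.
\end{lemma}

\begin{proof}
By uniqueness we may work locally on $T$. By \eqref{eq:ring} the isomorphism comes from a graded isomorphism $\psi:R\to R'$, determined up to the action of $\bG_m(T)$ through the grading. The forms of degrees one and two vanishing along $p$ are $S_1$ and $S_2$, so $\psi(S)=S'$. Write
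\[
\psi(x)=\lambda x+h_2,\qquad\psi(y)=\mu y+h_1x+h_3,
\]
with $\lambda,\mu$ units and $h_i\in S'_i$. Restricting to $p'$ gives $\mu^2=\lambda^3$, so exactly one rescaling of $\psi$ has $\lambda=\mu=1$. Now apply $\psi$ to the Weierstrass equation. The terms linear in $y$ give $h_1=h_3=0$, the coefficient of $x^2$ gives $h_2=0$, and then $\psi(A)=A'$ and $\psi(B)=B'$.
\end{proof}

\begin{prop}\label{prop:surfaces}
Let $(X,p)$ be the surface of a stable datum over $\bC$.
\begin{enumerate}
\item If $\tau\neq0$, then $X$ is a degree one del Pezzo surface whose singularities are of type $\mathrm A$, and $p$ is the base point of $|-K_X|$. Every such del Pezzo surface occurs.
\item If $\tau=0$, then $X$ is semi-log canonical (slc) of index two. It has exactly two irreducible components, and both are normal.
\end{enumerate}
\end{prop}

\begin{proof}
Chart (a) is a double plane branched along the curve $x^3+Ax+B=0$, which is reduced because $\Delta\not\equiv0$. A triple point of this curve must have $x=0$, and so triple points correspond exactly to bad points of the line $s=1$. A double plane with reduced branch curve has only singularities of type $\mathrm A$ if and only if that curve has multiplicity at most two everywhere. So chart (a) has only singularities of type $\mathrm A$.

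If $\tau\ne0$, then $X$ is smooth at $p$ by (b), and $|-K_X|$ is spanned by $s$ and $t$. Conversely, every degree one del Pezzo surface is a sextic $y^2=x^3+Ax+B$ in $\bP(1,1,2,3)$ (see \cite{HW81}). If its singularities are of type $\mathrm A$, the previous paragraph shows that $(A,B)$ is stable. This proves (1).

Let $\tau=0$. The charts $s=1$ and $t=1$ are irreducible and disjoint, and their union is dense, so $X$ has two components. By (b) it has normal crossings at $p$. In (c), the surface $Y$ is a flat family of affine cubics over $\{st=0\}$. The fiber $E$ over the origin is smooth or nodal, since $(A_0,B_0)\neq(0,0)$, and the general fiber over each branch is smooth. Hence $Y$ has normal crossings at the smooth points of $E$. At a node of $E$, each component of $Y$ together with $E$ is analytically a toric pair $(\{\xi\eta=s^n\},\{s=0\})$ with $n\ge1$, which is normal and log canonical. So $Y$ is slc with normal components. The same holds for $Y/\mu_2$, because the quotient map is \'etale off a finite set \cite[Proposition 5.20]{KM98}. Finally, $\mu_2$ acts nontrivially on the fiber of $\calO(1)$ at a fixed point, so $K_X$ is not Cartier there.
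\end{proof}

\begin{remark}\label{rmk:pseudo}
These are broken surfaces in the sense of \cite{AB18}. For $\tau\neq0$, blowing up $p$ gives a rational elliptic surface with section. For $\tau=0$, the component $t=0$ has local coordinates $s,w$ at $p$. The blowup with weights $(1,2)$ turns the pencil $(s^2:w)$ into an elliptic fibration, with the exceptional curve as a section and the double curve as the support of a fiber of multiplicity two. Substituting $w=su$ gives a Weierstrass model over $\bP^1_{s:u}$ with a fiber of type $\mathrm I_n^*$ at $s=0$. So $X$ consists of two pseudoelliptic surfaces glued along twisted fibers, and $p$ is the contracted section.
\end{remark}

\section{Properness of the moduli space}\label{sec:moduli}

Let $K$ be an algebraic closure of the fraction field of a discrete valuation ring containing $\bC$, and extend the valuation to $v:K^*\to\bQ$. Let $O$ be the valuation ring and $\fm$ its maximal ideal. Fix a $K$-point of $\calU$. This is a two-dimensional vector space $V$ with forms $A\in\Sym^4V$ and $B\in\Sym^6V$ having no bad point. Fix also an identification $\wedge^2V=K$.

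\begin{definition}
A \textbf{model} is a triple $(s,t,\tau)$, with $s,t$ a basis of $V$ and $0\neq\tau\in O$, such that $A$ and $B$ lie in the ring $S=O[s,t,w]\subset\Sym V$, where $w=st/\tau$. Its \textbf{volume} is
\[
\vol(s,t,\tau)=v(s\wedge t)-v(\tau).
\]
The model is \textbf{stable} if the Weierstrass datum $(S,A,B)$ is.
\end{definition}

Every extension of our $K$-point to a Weierstrass datum over $O$ comes from a model. If $(s,t,\tau)$ is a model, then $(s,t/\tau,1)$ and $(s/\tau,t,1)$ are models of the same volume, and comparing monomials gives
\begin{equation}\label{eq:intersect}
S=O[s,t/\tau]\cap O[s/\tau,t].
\end{equation}
For $\gamma\in O$, the \textbf{shear} $t\mapsto t-\gamma\tau s$ replaces $w$ by $w-\gamma s^2$. It does not change $S$, $\tau$ or the volume.

\begin{lemma}\label{lem:exist}
A stable model exists.
\end{lemma}

\begin{proof}
Call a model \emph{adapted} if each of $s$ and $t$ divides a nonzero form among $A,B$. Up to scaling there are finitely many such linear factors, and there are at least two because there is no bad point over $K$. We first show that some adapted model maximizes $(\vol,v(\tau))$ in the lexicographic order.

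Fix independent factors $s_0,t_0$ and put $s=\alpha s_0$, $t=\beta t_0$, $w=\rho s_0t_0$. The volume is $v(\rho)$ plus a constant. Let $c_i$ be the coefficient of $s_0^{d+i}t_0^{d-i}$ in $A$ (with $d=2$) or in $B$ (with $d=3$). We have a model exactly when, for both forms and $0\le i\le d$,
\[
v(\rho)\le v(\alpha)+v(\beta),\quad 2i\,v(\alpha)+(d-i)v(\rho)\le v(c_i),\quad 2i\,v(\beta)+(d-i)v(\rho)\le v(c_{-i}).
\]
There are solutions with $v(\alpha)=v(\beta)=v(\rho)/2\ll0$. By \eqref{eq:bad}, some $c_i$ with $i>0$ and some $c_i$ with $i<0$ are nonzero. So once $v(\rho)$ is bounded below, $v(\alpha)$ and $v(\beta)$ are bounded above, and the inequalities define a compact rational polytope. The maximum is therefore attained.

Let $(s,t,\tau)$ attain it. Observe that if $(e,f,1)$ is an adapted model of maximal volume, then $A$ and $B$ do not both lie in $\fm[e,f]$. Otherwise $(\delta e,\delta f,1)$ would be an adapted model of larger volume for small $v(\delta)>0$.

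Suppose that the special fiber has a bad node, that is, $\tau,A_0,B_0\in\fm$. Then \eqref{eq:expand} shows that the model $(s/\sqrt\tau,t/\sqrt\tau,1)$ contradicts the observation.

Suppose that the special fiber has a bad smooth point $z$, say on the line $s=1$. Put $u=t/\tau$, so that $u=w$ on this line. By the observation, one of $A,B\in O[s,u]$ has nonzero reduction, and this reduction vanishes at $z$. By Gauss's lemma that form has a factor $u-\gamma s$, with $\gamma\in O$, whose reduction vanishes at $z$. After the shear by $\gamma$ the model is still adapted and maximal, and $z$ is the point $w=0$. By \eqref{eq:bad} we have $A_i,B_i\in\fm$ for all $i>0$. Hence $(\delta s,t,\delta\tau)$ is an adapted model for small $v(\delta)>0$. It has the same volume and larger $v(\tau)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:unique}
All stable models have the same ring $S$.
\end{lemma}

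\begin{proof}
We claim that if $(s,t,\tau)$ is a stable model and $(e,f,1)$ is any model of at least the same volume, then the volumes are equal and $S\subset O[e,f]$. This suffices. Indeed, given a second stable model with ring $S'$ and at least the same volume, the claim and \eqref{eq:intersect} give equal volumes and $S\subset S'$, and then $S=S'$ by symmetry.

Let $\nu$ be the valuation on $\Sym V$ given by the least valuation of a coefficient with respect to $e,f$. Thus $\nu(A),\nu(B)\ge0$. Expanding a determinant gives $\nu(s)+\nu(t)\le v(s\wedge t)-v(e\wedge f)$, so
\begin{equation}\label{eq:nuw}
\nu(w)\le\vol(s,t,\tau)-\vol(e,f,1)\le0.
\end{equation}
It is therefore enough to show, possibly after a shear, that $\nu\ge0$ on $s,t,w$. We may assume $\nu(s)\le\nu(t)$.

Suppose $\nu(w)<2\nu(s)$. Then $v(\tau)>0$, and the special fiber has a node. By stability $F_0$ is a unit for $F=A$ or $F=B$. The term $F_0w^d$ has smaller valuation than every other term of \eqref{eq:expand}, so $0\le\nu(F)=d\,\nu(w)$. Hence $0\le\nu(w)<2\nu(s)\le2\nu(t)$.

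Suppose instead $\nu(w)\ge2\nu(s)$, that is, $\nu(t/\tau)\ge\nu(s)$. Change the basis of $Oe+Of$ so that $s\in Ke$. Then $t/\tau=\gamma s+\beta f$ with $\gamma\in O$ and $v(\beta)\ge\nu(s)$. After a shear, $t/\tau=\beta f$, and still $2\nu(s)\le\nu(w)\le0$ by \eqref{eq:nuw}. The terms of \eqref{eq:expand} are now multiples of distinct monomials in $e,f$, so every term of $A$ and of $B$ has $\nu\ge0$. By stability and \eqref{eq:bad}, $F_i$ is a unit for some $i>0$ and some $F\in\{A,B\}$. Thus $2i\,\nu(s)+(d-i)\nu(w)\ge0$. This forces $\nu(s)=\nu(w)=0$, and then $\nu(t)=v(\tau)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the valuative criterion in the following form \cite[Tag 0CQM]{Stacks}. A separated morphism of algebraic stacks of finite type over $\bC$ is proper if the existence part of the criterion holds, after extending the valuation ring, for discrete valuation rings whose generic point maps to a fixed dense open substack of the source.

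By Proposition \ref{prop:stack}, $\calU$ is dense and the diagonal of $\calR$ is affine. Lemma \ref{lem:unique} verifies the criterion for the diagonal, which is thus proper, hence finite. So $\calR$ is separated. It is Deligne-Mumford because finite group schemes in characteristic zero are reduced. Lemma \ref{lem:exist} now verifies the criterion for $\calR\to\Spec\bC$, so $\calR$ is proper.

By Lemma \ref{lem:faithful} and Remark \ref{rmk:pseudo}, $\calR$ parametrizes broken del Pezzo surfaces, and these are anticanonically polarized of degree one by \eqref{eq:ring}. The remaining assertions are Propositions \ref{prop:stack} and \ref{prop:surfaces}.
\end{proof}

\section{Relation between $\calR$ and the stable pair compactification}\label{sec:ksba}

Fix a rational number $1/12<a\le1/10$. A pair $(X,aD)$ is \textbf{stable} if it is slc and $K_X+aD$ is ample. Stable surface pairs with fixed coefficient and volume form a proper Deligne-Mumford stack \cite[Chapter 8]{Kol23}. Over a reduced base, a flat projective family with stable fibers, $K_{X/T}$ $\bQ$-Cartier and $D$ a relative Cartier divisor defines a morphism to this stack.

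Let $\calR(a)$ be the normalization of the closure of the locus where $X$ is a smooth degree one del Pezzo surface and $D$ is the sum of twelve distinct nodal anticanonical curves. We leave the components of $D$ unlabelled, as is done in the proof of smoothness in \cite[Section 7]{AB18}; labelling them does not affect which pairs occur as limits.

We begin with a special case of Davenport's inequality \cite{Dav65}.

\begin{lemma}\label{lem:davenport}
Consider a stable datum over $\bC$, a component $L$ of $C$, and a point $z\in L$ at which $A$ and $B$ do not both vanish. Then $\ord_z(\Delta|_L)$ is at most $9$ if $L=C$, and at most $4$ if $L$ is a line.
\end{lemma}

\begin{proof}
We may assume $\Delta(z)=0$, so that neither $A$ nor $B$ vanishes at $z$. Place $z$ at infinity. Then $A$ and $B$ become polynomials of degrees exactly $2k$ and $3k$, where $k=2$ if $L=C$ and $k=1$ otherwise. We have
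\[
A\Delta'-3A'\Delta=27B\,(2AB'-3A'B).
\]
If $\deg\Delta\le k$, the left side has degree less than $\deg B$, so it is zero. Then $\Delta/A^3$ is a nonzero constant, which contradicts $\deg\Delta\le k$. Hence $\ord_z\Delta=6k-\deg\Delta\le5k-1$.
\end{proof}

\begin{lemma}\label{lem:pairs}
The pair $(X,aD)$ is stable in each of the following cases.
\begin{enumerate}
\item $X$ comes from a point of $\calR\setminus\calZ$ and $D=\divi\Delta$.
\item $X=X^\infty_\tau$ and $D=\divi G$, where $G\in S_{12}$ does not vanish at a node of $C$, has order at most $5$ at the two points $w=0$, and has order at most $9$ elsewhere.
\end{enumerate}
\end{lemma}

\begin{proof}
After a translation of $x$, the surface $X^\infty_\tau$ also comes from a Weierstrass datum. So in both cases $K_X+aD\sim_\bQ\calO(12a-1)$ is ample, and we check the slc condition in the charts of Section \ref{sec:surfaces}.

(a) In case (1), $D$ is a sum of singular fibers. A nodal fiber has log canonical threshold $1$, and multiplicity at most $9$ in $D$ by Lemma \ref{lem:davenport}. Since there are no bad points, a cuspidal fiber has Kodaira type $\mathrm{II}$, $\mathrm{III}$ or $\mathrm{IV}$. It has multiplicity $2$, $3$ or $4$ and threshold $5/6$, $3/4$ or $2/3$ respectively. So the pair is log canonical.

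In case (2), the chart is a pinch point. Its normalization is the plane with coordinates $w$ and $z=y/x$, and the conductor is the parabola $w=z^2$. The lines $w=\gamma\neq0$ are transverse to the parabola and have coefficient at most $9a\le1$. The line $w=0$ is simply tangent to it and has coefficient at most $5a\le1/2$. So the pair is slc.

(b) If $\tau\neq0$, then $D$ consists of lines through the origin of the $(s,t)$-plane. Their coefficients in $aD$ are at most $9a\le1$ and add up to $12a\le2$, so one blowup shows that the pair is log canonical. If $\tau=0$, then on each smooth branch $D$ cuts out $6p$ on the double curve. As $6a<1$, inversion of adjunction \cite[Theorem 5.50]{KM98} applies.

(c) In this chart $D$ is disjoint from the curve $s=t=0$, so we only need $X$ to be slc along that curve. In case (1) this is Proposition \ref{prop:surfaces}. In case (2), $Y$ is a product of two nodal curves.
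\end{proof}

\begin{lemma}\label{lem:limit}
If a $\bC((\pi))$-point of $\calU$ has its limit in $\calZ$, then the limit of the pair $(X,a\divi\Delta)$ has underlying surface $X^\infty_0$ or $X^\infty_1$.
\end{lemma}

\begin{proof}
Take a stable model $(s,t,\tau)$ and put $\ell=v(\tau)>0$. Expand $\Delta$ as in \eqref{eq:expand}, and for $0\le r\le\ell$ define
\[
N(r)=\min_{0\le i\le6}\ \min\bigl\{v(\Delta_i)+2ir,\ v(\Delta_{-i})+2i(\ell-r)\bigr\}.
\]
This function is concave and piecewise linear, and $N(0)=N(\ell)=0$. Its slope at $0$ is twice the order at the node of the reduction of $\Delta$ on the line $t=0$. That order is positive by hypothesis, and at most $4$ by Lemma \ref{lem:davenport}. Similarly the slope at $\ell$ lies between $-8$ and $-2$. So $N$ attains its maximum $M$ on an interval $[r_1,r_2]\subset(0,\ell)$, possibly a point, and only terms with $i\le4$ attain the minimum defining $N$ there.

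Choose $\alpha,\beta\in\fm$ with $v(\alpha)=r_1$ and $v(\beta)=\ell-r_2$, and pass to the model $(s/\alpha,\,t/\beta,\,\tau/(\alpha\beta))$. This fixes $w$ and multiplies $F_i$ by $\alpha^{2i}$ and $F_{-i}$ by $\beta^{2i}$ for $i>0$. So $A$ and $B$ now reduce to $-3\lambda^2w^2$ and $2\lambda^3w^3$ for some $\lambda\neq0$. The special fiber is thus $X^\infty_1$ if $r_1=r_2$, and $X^\infty_0$ otherwise.

The new coefficients of $\Delta$ have valuation at least $M$. Divide $\Delta$ by an element of valuation $M$ and let $G$ be the reduction. Then $G_i=0$ for $|i|>4$. Since $N$ increases to the left of $r_1$ and decreases to the right of $r_2$, we have $G_i\neq0$ for some $i>0$ and for some $i<0$. If $r_1<r_2$, then $N$ has a piece of slope zero, so $G_0\neq0$. Hence $G$ does not vanish at a node, has order between $2$ and $5$ at the two points $w=0$, and has order at most $8$ elsewhere. By Lemma \ref{lem:pairs}(2) this model, which is defined over a finite extension of $\bC[[\pi]]$, gives the stable limit.
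\end{proof}

\begin{example}\label{ex:second}
Let $b$ and $c$ be general binary forms of degrees $4$ and $6$, and consider the family
\[
y^2=x^3+st\,x^2+\pi b\,x+\pi^2c.
\]
For general $\pi$ this is a smooth del Pezzo surface with twelve nodal anticanonical curves, since $\pi=1$ gives a general sextic. The discriminant of the cubic in $x$ is
\[
\pi^2s^2t^2(b^2-4st\,c)+O(\pi^3).
\]
Every binary octic has the form $b^2-4st\,c$. By Lemma \ref{lem:pairs}(2), the pair $(X^\infty_1,a\divi(s^2t^2G))$ therefore occurs in $\calR(a)$ for a general octic $G$. The surface $X^\infty_1$ is irreducible, with normalization $\bP^2$. It is missing from the list in \cite[Theorem 7.8]{AB18}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:ksba}]
Lemma \ref{lem:pairs}(1) gives a dominant morphism from the smooth stack $\calR\setminus\calZ$ to the closure defining $\calR(a)$. It lifts to $\phi:\calR\setminus\calZ\to\calR(a)$. The pair $(X,D)$ determines $p$: it is the base point of $|-K_X|$ if $X$ is irreducible, and the point where $D$ meets the double curve otherwise. Conversely $(X,p)$ determines $D$ by Lemma \ref{lem:faithful}. The same lemma then shows that $\phi$ is injective on points and bijective on automorphism groups. Both stacks are normal, irreducible and separated, so Zariski's main theorem, applied on an \'etale cover of $\calR(a)$, shows that $\phi$ is an open immersion.

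Every point of $\calR(a)$ is the limit of a $\bC((\pi))$-point of $\calU$. If the limit in $\calR$ lies outside $\calZ$, then our point is in the image of $\phi$, because $\calR(a)$ is separated. Otherwise its surface is $X^\infty_0$ or $X^\infty_1$ by Lemma \ref{lem:limit}, and has no normal component. Together with Theorem \ref{thm:main} and \eqref{eq:ring}, this proves (1) and (2).

For (3), an automorphism of $X^\infty_1$ acts on the anticanonical pencil and preserves its two cuspidal members, given by $st=0$. So it acts through a one-dimensional subgroup of $\mathrm{PGL}_2$. The pairs of Example \ref{ex:second} thus have at least $8-1=7$ moduli. They lie outside the dense open substack $\calR^\circ(a)$ of the eight-dimensional stack $\calR(a)$, so they sweep out a divisor which is different from the one in (1).
\end{proof}

\begin{thebibliography}{CKM14}

\bibitem[AB18]{AB18} K.~Ascher and D.~Bejleri, \emph{Stable pair compactifications of the moduli space of degree one del Pezzo surfaces via elliptic fibrations}, arXiv:1802.00805 (2018). Numbering refers to the arXiv version.

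\bibitem[AB21]{AB21} K.~Ascher and D.~Bejleri, \emph{Moduli of double covers and degree one del Pezzo surfaces}, Eur. J. Math. \textbf{7} (2021), 557--569.

\bibitem[AFK19]{AFK19} H.~Abban, M.~Fedorchuk and I.~Krylov, \emph{Stability of fibrations over one-dimensional bases}, arXiv:1912.08779.

\bibitem[CCK15]{CCK15} D.~Cheong, I.~Ciocan-Fontanine and B.~Kim, \emph{Orbifold quasimap theory}, Math. Ann. \textbf{363} (2015), 777--816.

\bibitem[CKM14]{CKM14} I.~Ciocan-Fontanine, B.~Kim and D.~Maulik, \emph{Stable quasimaps to GIT quotients}, J. Geom. Phys. \textbf{75} (2014), 17--47.

\bibitem[Dav65]{Dav65} H.~Davenport, \emph{On $f^3(t)-g^2(t)$}, Norske Vid. Selsk. Forh. (Trondheim) \textbf{38} (1965), 86--87.

\bibitem[Has03]{Has03} B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173} (2003), 316--352.

\bibitem[HL02]{HL02} G.~Heckman and E.~Looijenga, \emph{The moduli space of rational elliptic surfaces}, in Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. \textbf{36} (2002), 185--248.

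\bibitem[HM26]{HM26} M.~Hattori and Y.~Maeda, \emph{K-moduli wall crossing and automorphic forms for the moduli space of rational elliptic surfaces}, arXiv:2610.10777.

\bibitem[HW81]{HW81} F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J. Math. \textbf{4} (1981), 319--330.

\bibitem[IZ25]{IZ25} G.~Inchiostro and J.~Zhao, \emph{Moduli of surfaces fibered in (log) Calabi-Yau pairs II: elliptic surfaces}, arXiv:2512.24017.

\bibitem[Kir85]{Kir85} F.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol97]{Kol97} J.~Koll\'ar, \emph{Polynomials with integral coefficients, equivalent to a given polynomial}, Electron. Res. Announc. Amer. Math. Soc. \textbf{3} (1997), 17--27.

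\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general type}, Cambridge Univ. Press, 2023.

\bibitem[Mir81]{Mir81} R.~Miranda, \emph{The moduli of Weierstrass fibrations over $\bP^1$}, Math. Ann. \textbf{255} (1981), 379--394.

\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
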